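\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of non-trivial linear bounds for a random walk on the simple symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of dos Santos: a random walk driven by a
one-dimensional simple symmetric exclusion process in equilibrium cannot travel
at either of its two local drifts. The block renormalization of the original
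proof is replaced by a telescoping sum of heat kernel averages, whose terms are
all bounded by one exponential moment estimate.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction, result and motivation}
\label{sec:intro}

\subsection{Setup}

This note concerns the time that a random walk spends on the particles of the
dynamic random environment that drives it. The environment is the simple
symmetric exclusion process (SSEP) $\xi=(\xi_t)_{t\ge0}$ on $\{0,1\}^{\Z}$,
with generator
\begin{equation}\label{generator}
\mathcal{L}f(\eta)=\sum_{y\in\Z}\big[f(\eta^{y,y+1})-f(\eta)\big],
\end{equation}
where $\eta^{y,y+1}$ is $\eta$ with the values at $y$ and $y+1$ exchanged.
Ones are called \emph{particles} and zeros are called \emph{holes}. The
Bernoulli product measures $\nu_\rho$, $\rho\in(0,1)$, are invariant; see
Liggett \cite[Chapter VIII]{Li85}.

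Fix rates $\alpha_0,\alpha_1,\beta_0,\beta_1\in[0,\infty)$. Given $\xi$, the
walk $W=(W_t)_{t\ge0}$ starts at the origin and, while $\xi_t(W_t)=i$, steps to
the right at rate $\alpha_i$ and to the left at rate $\beta_i$. Its local
drifts on holes and on particles are
\begin{equation}
v_0:=\alpha_0-\beta_0,\qquad v_1:=\alpha_1-\beta_1 .
\end{equation}
We write $\PP_\eta$ for the law of the whole system when $\xi_0=\eta$, and
$\PP_{\nu_\rho}$ when $\xi_0$ has law $\nu_\rho$.

\subsection{Main result}

\begin{theorem}\label{mainthm}
Suppose that $v_0<v_1$ and let $\rho\in(0,1)$. There are constants
$v_-,v_+\in(v_0,v_1)$ such that
\begin{equation}\label{mainthmeq}
v_-\le\liminf_{t\to\infty}\frac{W_t}{t}\le\limsup_{t\to\infty}\frac{W_t}{t}\le v_+
\qquad\PP_{\nu_\rho}\text{-a.s.}
\end{equation}
\end{theorem}

This is the main theorem of dos Santos \cite{dS14}. It is assumed there that all
four rates are positive and that $\alpha_0+\beta_0=\alpha_1+\beta_1$; we need
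neither assumption.

The proof in \cite{dS14} adapts the multiscale scheme of Kesten and Sidoravicius
\cite{KS03}. It uses a hierarchy of space-time blocks, percolation estimates for
the number of bad blocks met by a path, a comparison with independent random
walks, and a separate treatment of regions where the environment moves too fast.

Much more is now known for the discrete-time version of the model. Huveneers and
Simenhaus \cite{HS15} proved ballisticity for fast and for slow environments,
under suitable drift conditions. Hil\'ario, Kious and Teixeira \cite{HKT20}
obtained a law of large numbers for all but at most two densities.
Conchon-Kerjan, Kious and Rodriguez \cite{CKR24} showed that the speed is
strictly increasing in $\rho$, which also excludes the extremal speeds; see
\cite{CP26} for other environments. These works rely on renormalization or on
couplings of environments with different densities. At the end of
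\cite[Section 2]{HKT20} it is remarked that, when the drift on holes is zero, no
simple proof was known of positive speed, or even of transience. We have not
found one in the later literature.

\subsection{Forecasting the environment}
\label{subsec:idea}

Let $(P_u)_{u\ge0}$ be the discrete heat semigroup. Then $P_u\xi_{t-u}(x)$ is
the conditional probability that $x$ is occupied at time $t$, given the
environment up to time $t-u$. We view it as a forecast made $u$ time units in
advance. Three observations give the theorem.

\begin{enumerate}
\item For large $u$, the forecast is close to $\rho$.
\item Whatever the configuration at time $t-2u$, the forecasts made at times
$t-2u$ and $t-u$ differ by $O(u^{-1/4})$, with exponential tails. Given its
position at time $t-2u$, the walk can reach only about $u$ sites by time $t$. So
at the site that it selects the difference is $O(u^{-1/4}\log u)$, which is
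summable over dyadic $u$.
\item Hence, for a large but fixed $r$, the forecast made at time $t-r$ at the
position of the walk is on average close to $\rho$. With a fixed positive
probability the walk then stands still until time $t$.
\end{enumerate}

Since we condition on the past of the walk, no paths have to be counted. In
exchange, we do not recover the estimates of \cite{dS14} that hold for all paths
simultaneously.

Several ingredients are borrowed. The reduction to the time spent on particles
is from \cite{dS14}. Passing a density bound from large to small scales with
summable losses is the principle behind \cite{KS03,dS14,HS15}. The closest
relative of our argument is the ``dissipation of traps'' in
\cite[Section 2]{HS15}. In particular, Lemma~\ref{lem:conc}(i) below is a
weighted version of \cite[Lemma 1]{HS15}, which treats box averages through
Liggett's comparison inequality; see also \cite{CCR08} for concentration in the
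SSEP. Dyadic comparisons of time horizons appear in \cite{CKR24,CP26}, and
\cite{CP26} also uses a horizon of order $\sqrt t$ to obtain almost sure
statements. Lemma~\ref{lem:select} is the usual maximal inequality behind
chaining \cite[Section 2.5]{BLM13}, and Section~\ref{subsec:proofthm} is a
standard second moment argument for mixingales, cf.\ \cite{McL75}. What we add
is the telescoping of the forecasts at the position of the walk.

\subsection{Outline}

Section~\ref{sec:construction} constructs the model and fixes notation. In
Section~\ref{sec:proofthm} we state a lower bound on the conditional probability
that the walk sits on a particle (Proposition~\ref{mainprop}) and deduce
Theorem~\ref{mainthm} from it. Section~\ref{sec:tools} contains two lemmas,
which are combined in Section~\ref{sec:proofprop} to prove the proposition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

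\section{Construction of the model}
\label{sec:construction}

\subsection{The SSEP and the heat semigroup}

For functions $a,b$ on $\Z$, write $\nabla a(y):=a(y+1)-a(y)$,
$\Delta a(y):=\nabla a(y)-\nabla a(y-1)$ and
$\langle a,b\rangle:=\sum_y a(y)b(y)$. Summation by parts gives
$\langle\Delta a,b\rangle=-\langle\nabla a,\nabla b\rangle$ when $a\in\ell^1(\Z)$
and $b$ is bounded. Let $P_u:=e^{u\Delta}$, so that
$P_ub(x)=\sum_y p_u(y-x)b(y)$, where $p_u$ is the transition kernel of the simple
random walk that jumps to each neighbour at rate $1$. Since
$1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$,
\begin{equation}\label{kernel}
p_u(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2u(1-\cos\theta)}\cos(y\theta)\dd\theta
\le u^{-1/2},\qquad u>0,\ y\in\Z .
\end{equation}

To construct $\xi$, attach independent rate $1$ Poisson clocks to the edges of
$\Z$, and exchange the values at the two ends of an edge whenever its clock
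rings. Traced backwards in time, the value at $(x,t)$ follows a random walk with
kernel $p$. Therefore
\begin{equation}\label{duality}
\EE_\eta[\xi_t(x)]=P_t\eta(x).
\end{equation}

\subsection{The random walk}

Let $\gamma:=\max\{\alpha_0+\beta_0,\alpha_1+\beta_1\}>0$, and let $N$ be a
Poisson process of rate $\gamma$, independent of $\xi$. At each jump time $t$ of
$N$, the walk reads $i=\xi_t(W_{t-})$ and, using fresh randomness, moves by $+1$
with probability $\alpha_i/\gamma$, moves by $-1$ with probability
$\beta_i/\gamma$, and stays put otherwise. Put
$\cF_t:=\sigma(\xi_s,N_s,W_s\colon s\le t)$. The pair $(\xi,W)$ is a
time-homogeneous Markov process in this filtration, and the following hold.

\begin{itemize}
\item[(A)] $|W_t-W_s|\le N_t-N_s$ for $0\le s\le t$.
\item[(B)] Given $\cF_s$, the processes $(\xi_{s+u})_{u\ge0}$ and
$(N_{s+u}-N_s)_{u\ge0}$ are independent. The first is an SSEP started from
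$\xi_s$, and the second is a Poisson process of rate $\gamma$.
\end{itemize}

Compensating the jumps of $W$, we obtain
\begin{equation}\label{decomp}
W_T=v_0T+(v_1-v_0)\int_0^T\xi_t(W_t)\dd t+M_T,
\end{equation}
where $M$ is a martingale with $\EE_{\nu_\rho}[M_T^2]\le\gamma T$. By Doob's
inequality, $\sum_n4^{-n}\sup_{T\le2^n}M_T^2$ has finite mean, so $M_T/T\to0$
almost surely.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{mainthm}}
\label{sec:proofthm}

From now on $\rho\in(0,1)$ is fixed and $\EE:=\EE_{\nu_\rho}$.

\subsection{The conditional probability of sitting on a particle}

For $t\ge m>0$, let
\begin{equation}
Z_{m,t}:=\EE\big[\xi_t(W_t)\,\big|\,\cF_{t-m}\big].
\end{equation}
By the Markov property, we may take $Z_{m,t}=h_m(\xi_{t-m},W_{t-m})$ for a
measurable function $h_m$ with values in $[0,1]$, so that $Z_{m,t}$ can be
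integrated in $t$. The next proposition says that $Z_{m,t}$ is unlikely to be
small. It does not require $v_0<v_1$.

\begin{proposition}\label{mainprop}
There are $\delta=\delta(\rho,\gamma)\in(0,1)$ and $j_0\in\N$ such that, for all
$m=2^j$ with integer $j\ge j_0$ and all $t\ge m$,
\begin{equation}\label{mainpropeq}
\EE\big[(\delta-Z_{m,t})^+\big]\le m^{-1/4}\log(4+8\gamma t).
\end{equation}
\end{proposition}

\subsection{From Proposition~\ref{mainprop} to Theorem~\ref{mainthm}}
\label{subsec:proofthm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $m=2^j$ with $j\ge j_0$, and put $Y_t:=\xi_t(W_t)-Z_{m,t}$ for $t\ge m$. Then
$|Y_t|\le1$, $Y_t$ is $\cF_t$-measurable, and $\EE[Y_t\mid\cF_{t-m}]=0$. Hence
$\EE[Y_sY_t]=0$ whenever $|t-s|\ge m$, and so
\begin{equation}\label{variance}
\EE\bigg[\Big(\int_m^{m^2}Y_t\dd t\Big)^2\bigg]\le2m^3 .
\end{equation}
Since $\xi_t(W_t)\ge\delta+Y_t-(\delta-Z_{m,t})^+$, we have
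\begin{equation}\label{lower}
\frac1{m^2}\int_0^{m^2}\xi_t(W_t)\dd t\ge\delta\Big(1-\frac1m\Big)-R_m,
\end{equation}
where
\[
R_m:=\frac1{m^2}\bigg|\int_m^{m^2}Y_t\dd t\bigg|
+\frac1{m^2}\int_m^{m^2}(\delta-Z_{m,t})^+\dd t .
\]
By \eqref{variance} and \eqref{mainpropeq},
$\EE[R_m]\le\sqrt{2/m}+m^{-1/4}\log(4+8\gamma m^2)$. This is summable along
$m=2^j$, so $R_{2^j}\to0$ almost surely. Every large $T$ lies in $[m^2,4m^2]$ for
one such $m$, and therefore \eqref{lower} yields
\begin{equation}\label{particles}
\liminf_{T\to\infty}\frac1T\int_0^T\xi_t(W_t)\dd t\ge\frac{\delta}{4}
\qquad\PP_{\nu_\rho}\text{-a.s.}
\end{equation}

The process $1-\xi$ is an SSEP started from $\nu_{1-\rho}$, and it drives $W$ with
the indices $0$ and $1$ of the rates exchanged. As \eqref{particles} did not use
the order of $v_0$ and $v_1$, it also holds with $1-\xi$ in place of $\xi$ and
$\delta':=\delta(1-\rho,\gamma)$ in place of $\delta$. Inserting both bounds in
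\eqref{decomp} gives \eqref{mainthmeq} with
\[
v_-=v_0+\tfrac14\delta\,(v_1-v_0),\qquad v_+=v_1-\tfrac14\delta'\,(v_1-v_0).
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exponential moments and random sites}
\label{sec:tools}

\subsection{Concentration of heat kernel averages}

The first lemma involves only the environment. The uniformity in $\eta$ in
part~(i) is what allows us to ignore the law of the environment seen from the
walk.

\begin{lemma}\label{lem:conc}
Let $u\ge1$, $t\ge0$ and $x\in\Z$. Then:
\begin{itemize}
\item[(i)] $\EE_\eta\big[\exp\big(u^{1/4}|P_u\xi_t(x)-P_{u+t}\eta(x)|\big)\big]\le4$
for every $\eta\in\{0,1\}^{\Z}$;
\item[(ii)] $\EE_{\nu_\rho}\big[\exp\big(u^{1/4}|P_u\xi_t(x)-\rho|\big)\big]\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a sign $\sigma\in\{-1,1\}$ and, for $s\in[0,t]$, let
\[
a_s(y):=\sigma u^{1/4}p_{u+t-s}(y-x).
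\]
Then $\partial_sa_s=-\Delta a_s$. By \eqref{kernel}, $0\le\sigma a_s\le u^{-1/4}$,
and therefore
\begin{equation}\label{abounds}
\|\nabla a_s\|_\infty\le1,\qquad
\|a_s\|_2^2\le\|a_s\|_\infty\|a_s\|_1\le1 .
\end{equation}

(i) Let $\varphi(s):=\EE_\eta[e^{\langle a_s,\xi_s\rangle}]$. The map
$s\mapsto a_s$ is continuously differentiable in $\ell^1(\Z)$. Moreover,
$e^{\langle a_s,\cdot\rangle}$ lies in the domain of $\mathcal{L}$ and satisfies
\eqref{generator}: if we truncate $a_s$ to $[-n,n]$, then both the function and
the right-hand side of \eqref{generator} converge uniformly as $n\to\infty$. We
may thus differentiate $\varphi$ using \eqref{generator}.

An exchange across the edge $\{y,y+1\}$ changes $\langle a_s,\xi_s\rangle$ by
$z_y:=-\nabla a_s(y)\nabla\xi_s(y)$. We have $|z_y|\le|\nabla a_s(y)|\le1$ and
$\langle\partial_sa_s,\xi_s\rangle=-\langle\Delta a_s,\xi_s\rangle=-\sum_yz_y$.
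Using $e^z-1-z\le z^2$ for $|z|\le1$, we get
\begin{equation}
\varphi'(s)=\EE_\eta\Big[e^{\langle a_s,\xi_s\rangle}\sum_{y\in\Z}(e^{z_y}-1-z_y)\Big]
\le\|\nabla a_s\|_2^2\,\varphi(s).
\end{equation}
Now $\frac{\mathrm{d}}{\mathrm{d}s}\|a_s\|_2^2=-2\langle\Delta a_s,a_s\rangle
=2\|\nabla a_s\|_2^2$, so integration and \eqref{abounds} give
\[
\EE_\eta\Big[e^{\sigma u^{1/4}(P_u\xi_t(x)-P_{u+t}\eta(x))}\Big]
=\frac{\varphi(t)}{\varphi(0)}\le e^{\|a_t\|_2^2/2}\le e^{1/2}.
\]
Adding the bounds for the two signs proves (i), because $2e^{1/2}<4$.

(ii) Under $\PP_{\nu_\rho}$ the variables $\xi_t(y)$, $y\in\Z$, are i.i.d.\
Bernoulli$(\rho)$. Hoeffding's lemma \cite[Lemma 2.2]{BLM13} gives
$\EE[e^{c(\xi_t(y)-\rho)}]\le e^{c^2/8}$ for all $c\in\R$. Hence
\[
\EE\Big[e^{\sigma u^{1/4}(P_u\xi_t(x)-\rho)}\Big]
=\EE\Big[e^{\langle a_t,\xi_t-\rho\rangle}\Big]\le e^{\|a_t\|_2^2/8}\le e^{1/8},
\]
and we again add over the two signs.
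\end{proof}

\subsection{Evaluation at a random site}

In the second lemma, the site $X$ may depend on the field $D$ in any way.

\begin{lemma}\label{lem:select}
Let $\lambda>0$, and let $D=(D(x))_{x\in\Z}$ be real random variables with
$E[e^{\lambda|D(x)|}]\le4$ for all $x$. Let $K$ be a non-negative integer-valued
random variable independent of $D$. Then, for every integer-valued random
variable $X$ with $|X|\le K$,
\begin{equation}
E\big[|D(X)|\big]\le\lambda^{-1}\log\big(4+8E[K]\big).
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality and independence,
\[
e^{\lambda E[|D(X)|]}\le E\big[e^{\lambda|D(X)|}\big]
\le E\Big[\sum_{|x|\le K}e^{\lambda|D(x)|}\Big]\le4\big(1+2E[K]\big).
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Proposition~\ref{mainprop}}
\label{sec:proofprop}

\begin{proof}
Choose $j_0\in\N$ so large that
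\begin{equation}\label{choice}
\sum_{k\ge j_0}2^{-k/4}\log\big(4+16\gamma2^k\big)\le\frac\rho2,
\end{equation}
and set $r:=2^{j_0}$ and $\delta:=\frac12\rho e^{-\gamma r}$. Fix $m=2^j\ge r$ and
$t\ge m$. We consider the forecasts for time $t$ at the site $W_{t-r}$:
\begin{equation}
F_u:=(P_u\xi_{t-u})(W_{t-r}),\qquad u\in\{r,2r,4r,\dots,m\}.
\end{equation}
The three steps below are the three observations of Section~\ref{subsec:idea}.

\medskip\noindent
\emph{Step 1: the earliest forecast.}
Apply Lemma~\ref{lem:select} with
\[
D(x)=P_m\xi_{t-m}(x)-\rho,\qquad X=W_{t-r},\qquad K=N_t,\qquad\lambda=m^{1/4}.
\]
Its hypotheses hold by Lemma~\ref{lem:conc}(ii), property (A) and the
independence of $N$ and $\xi$. We obtain
\begin{equation}\label{step1}
\EE\big[|F_m-\rho|\big]\le m^{-1/4}\log(4+8\gamma t).
\end{equation}

\medskip\noindent
\emph{Step 2: consecutive forecasts.}
Let $u$ be a power of $2$ with $r\le u\le m/2$, and put $s:=t-2u$, so that
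$t-m\le s\le t-r$. Condition on $\cF_s$, which fixes $\xi_s$ and $W_s$, and set
\begin{gather*}
D(x)=P_u\xi_{s+u}(W_s+x)-P_{2u}\xi_s(W_s+x),\\
X=W_{t-r}-W_s,\qquad K=N_t-N_s,\qquad\lambda=u^{1/4}.
\end{gather*}
Then $F_u-F_{2u}=D(X)$, and $|X|\le K$ by (A). By (B), under the conditional law
$K$ is independent of $D$ and has mean $2\gamma u$. By (B) and
Lemma~\ref{lem:conc}(i) with $\eta=\xi_s$, we also have
$\EE[e^{\lambda|D(x)|}\mid\cF_s]\le4$ for all $x$. Thus Lemma~\ref{lem:select}
gives
\[
\EE\big[|F_u-F_{2u}|\,\big|\,\cF_s\big]\le u^{-1/4}\log(4+16\gamma u).
\]
Since $\cF_{t-m}\subset\cF_s$, the same bound holds conditionally on
$\cF_{t-m}$. Summing over $u$ and using \eqref{choice}, we find
\begin{equation}\label{step2}
\EE\big[|F_r-F_m|\,\big|\,\cF_{t-m}\big]\le\frac\rho2 .
\end{equation}

\medskip\noindent
\emph{Step 3: the latest forecast.}
If $N_t=N_{t-r}$, then $W_t=W_{t-r}$. Hence, by (B) and \eqref{duality},
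\begin{equation}\label{step3}
\EE\big[\xi_t(W_t)\,\big|\,\cF_{t-r}\big]
\ge\EE\big[\mathbf{1}_{\{N_t=N_{t-r}\}}\,\xi_t(W_{t-r})\,\big|\,\cF_{t-r}\big]
=e^{-\gamma r}F_r .
\end{equation}

\medskip
To conclude, note that $F_r\ge\rho-|F_r-F_m|-|F_m-\rho|$. Conditioning
\eqref{step3} on $\cF_{t-m}$ and using \eqref{step2}, we get
\[
Z_{m,t}\ge e^{-\gamma r}\,\EE\big[F_r\,\big|\,\cF_{t-m}\big]
\ge\delta-\EE\big[|F_m-\rho|\,\big|\,\cF_{t-m}\big].
\]
Therefore $\EE[(\delta-Z_{m,t})^+]\le\EE[|F_m-\rho|]$, and \eqref{mainpropeq}
follows from \eqref{step1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
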